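\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Hamilton decompositions of regular graphs of degree at least $n/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $n$ is large and $D\ge\lfloor n/3\rfloor$, then a $D$-regular graph on $n$ vertices decomposes into Hamilton cycles and at most one perfect matching if and only if it is $(D-1)$-edge-connected. The bound on $D$ is best possible. The same characterization holds for any linear degree, provided that the graph cannot be cut into three large pieces by deleting $O(n)$ edges. In particular, the theorem of Csaba, K\"uhn, Lo, Osthus and Treglown on almost bipartite graphs extends from degree $(1/2-o(1))n$ to degree $(1/4+o(1))n$, and to $(1/6+o(1))n$ under the connectivity condition. Both constants are optimal.
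\end{abstract}

\maketitle

\section{Introduction}

Call a regular graph \emph{decomposable} if its edge set can be partitioned into Hamilton cycles and at most one perfect matching. The first examples are the complete graphs, by a construction of Walecki. A Hamilton cycle has at least two edges in every cut, so a decomposable $D$-regular graph is $(D-1)$-edge-connected. We determine, for large graphs, the range of degrees in which the converse holds.

\subsection{Below the Hamilton decomposition conjecture}
Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{bip,memoir} confirmed a conjecture of Nash-Williams by showing that large $D$-regular graphs on $n$ vertices with $D\ge\lfloor n/2\rfloor$ are decomposable. For smaller $D$ the connectivity condition is no longer automatic. Choi, Kang and Kim~\cite[Lemma~6.1]{CKK} recently showed that it is sufficient when $D>(1/2-\eta)n$, for a small constant $\eta>0$. Our first result gives the exact threshold.

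\begin{thm}\label{main}
There is an $n_0$ such that for all $n\ge n_0$ and $D\ge\lfloor n/3\rfloor$, a $D$-regular graph on $n$ vertices is decomposable if and only if it is $(D-1)$-edge-connected.
\end{thm}

The degree condition says that $n\le 3D+2$, and Proposition~\ref{example} gives counterexamples for all $n\ge 3D+3$. Theorem~\ref{main} is a decomposition analogue of Jackson's theorem~\cite{Jackson} that $2$-connected regular graphs of degree at least $n/3$ are Hamiltonian. The corresponding problem for $1$-factorizations was solved by Chen, Folz and Shan~\cite{CFS}; there the threshold is close to $n/5$.

For smaller linear degrees we show that every counterexample falls apart into at least three pieces.

\begin{thm}\label{two}
For every $\alpha>0$ there are $K$ and $n_0$ with the following property. Let $G$ be a $D$-regular graph on $n\ge n_0$ vertices, where $D\ge\alpha n$. Suppose that for every partition of $V(G)$ into three sets of size at least $D/2$, at least $Kn$ edges join different sets. Then $G$ is decomposable if and only if it is $(D-1)$-edge-connected.
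\end{thm}

At arbitrary linear degree, decomposability was known for robust expanders, by K\"uhn and Osthus~\cite{KO}, and for bipartite robust expanders, by Granet~\cite{Granet}. Our proofs use both results.

\subsection{The almost bipartite case}
As in~\cite{bip}, a graph on $n$ vertices is \emph{$\eps$-bipartite} if its vertex set splits into two parts whose sizes differ by at most one and which span at most $\eps n^2$ edges each. The main theorem of~\cite{bip} states that, for some $\eps>0$, large $\eps$-bipartite regular graphs of even degree at least $(1/2-\eps)n$ are decomposable. Theorem~\ref{two} extends this to the asymptotically optimal range.

\begin{cor}\label{bipcor}
For every $\alpha>0$ there are $\eps>0$ and $n_0$ such that an $\eps$-bipartite $D$-regular graph $G$ on $n\ge n_0$ vertices is decomposable whenever
\begin{itemize}
\item[(i)] $D\ge(1/4+\alpha)n$, or
\item[(ii)] $D\ge(1/6+\alpha)n$ and $G$ is $(D-1)$-edge-connected.
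\end{itemize}
\end{cor}

For even $D$, statement (i) is anticipated, without proof, in a comment in the source file of~\cite{bip}.

\subsection{Extremal examples}
Two disjoint copies of $K_{D,D}$ show that the constant $1/4$ is optimal. The other bounds are matched by the next construction. It is built on the classical fractional solution of the subtour relaxation of the travelling salesman problem on six vertices.

\begin{prop}\label{example}
Let $D\ge4$ and $n\ge 3D+3$, with $nD$ even. There is a $D$-regular $(D-1)$-edge-connected graph on $n$ vertices which is not decomposable. If $n=6D$, it can be chosen to be $O(1/n)$-bipartite.
\end{prop}

\begin{proof}
Let $d:=\lfloor D/2\rfloor$. Define a $D$-regular multigraph on $U_1,U_2,W,u_1,u_2,v$ by giving multiplicity $D-d$ to $U_iu_i$, multiplicity $d-1$ to $U_iv$ and $u_iW$, multiplicity $1$ to $U_1U_2$ and $u_1u_2$, and multiplicity $D-2d+2$ to $vW$. It contains $d-2$ copies of the cycle $U_1u_1Wu_2U_2v$ together with a prism whose three rungs are doubled. So it is $2d$-edge-connected.

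Replace each of $U_1,U_2,W$ by a graph $F-z$, where $F$ is $D$-regular and $D$-edge-connected, giving one outgoing edge to each neighbour of $z$. If a cut splits $F-z$, then the number of edges between the two pieces is at least the number of outgoing edges of either piece. So either piece can be moved across without enlarging the cut, and the new graph is $2d$-edge-connected. For the three graphs $F$ take two copies of $K_{D+1}$ and a Harary graph on $n-2D-2$ vertices, or three copies of $K_{D,D}$.

Exactly $2d$ edges leave $T_i:=U_i\cup\{u_i\}$. In a decomposition, some Hamilton cycle would therefore contain $u_1u_2$ and leave each $T_i$ along exactly two edges. Its second edge at $u_i$ goes to $U_i$. So it can reach $W$ only through $v$, which is impossible.
\end{proof}

\section{Notation and tools}

\subsection{Notation}
We write $\partial(S)$ for the number of edges leaving a vertex set $S$. In a simple $D$-regular graph,
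\begin{equation}\label{small}
\partial(S)\ge |S|(D+1-|S|).
\end{equation}
Sums of graphs are taken with multiplicities. \emph{Fictive} edges are auxiliary edges, regarded as distinct from all others. Constants in a hierarchy $a\ll b$ are chosen from right to left, and we ignore rounding where it is harmless.

We prove the theorems by considering a sequence of counterexamples with $n\to\infty$. Every object is thus a term of a sequence. All limits are taken, and all assertions are understood, along a fixed non-principal ultrafilter; this replaces repeated passage to subsequences. In particular, for positive $f,g$ we have $f=o(g)$ or $f=\Omega(g)$, and also $f=O(g)$ or $f=\omega(g)$. Estimates stated for all vertices or all colours are uniform.

\subsection{Known results}
Let $G$ be a digraph on $n$ vertices. It is a \emph{robust $(\nu,\tau)$-outexpander} if for every set $S$ with $\tau n\le|S|\le(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbours in $S$. A bipartite digraph with two classes of size $n$ is a \emph{bipartite robust $(\nu,\tau)$-outexpander} if this holds for all such $S$ lying in one class.

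\begin{thm}\label{known}
Let $1/n\ll\nu\le\tau\ll\alpha$.
\begin{itemize}
\item[(i)] \cite{KOT} A robust $(\nu,\tau)$-outexpander with all in- and outdegrees at least $\alpha n$ has a Hamilton cycle.
\item[(ii)] \cite{KO,Granet} An $r$-regular robust $(\nu,\tau)$-outexpander with $r\ge\alpha n$ decomposes into Hamilton cycles, and so does an $r$-regular bipartite robust $(\nu,\tau)$-outexpander.
\end{itemize}
\end{thm}

Besides the theorems of K\"onig and Petersen, we use the following.

\begin{thm}\label{classic}\leavevmode
\begin{itemize}
\item[(i)] \cite{Alon} A graph of maximum degree $\Delta$ decomposes into $(1/2+o(1))\Delta$ linear forests, as $\Delta\to\infty$.
\item[(ii)] \cite{BKW} A bipartite graph can be properly edge-coloured from lists if each edge $uv$ has a list of size at least $\max\{d(u),d(v)\}$.
\item[(iii)] \cite[Problem~6.53]{Lovasz} If a vertex of a loopless $2d$-edge-connected Eulerian multigraph has degree greater than $2d$, then two edges at it can be split off so that the multigraph stays $2d$-edge-connected.
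\item[(iv)] \cite{Edmonds} A $D$-regular graph with $\partial(S)\ge D$ for all odd $S$ has a random perfect matching containing each edge with probability $1/D$.
\end{itemize}
\end{thm}

\subsection{Two distribution lemmas}

\begin{lemma}\label{swap}
Let $E$ be a set of edges, let $Z_1,\dots,Z_d$ be subsets of a vertex set $V$, and let $y_1,\dots,y_d\le y$ be non-negative integers with sum $|E|$ and with $|Z_i|+2y_i\le z$. Suppose that each vertex of $V$ lies in at most $\Delta_1$ edges of $E$ and at most $\Delta_2$ sets $Z_i$, and that $|E|>z\Delta_1+2y(\Delta_1+\Delta_2)$. Then $E$ can be partitioned into sets $E_i$ of size $y_i$ such that the ends in $V$ of the edges of $E_i$ are distinct and avoid $Z_i$.
\end{lemma}

\begin{proof}
Take a partition with the fewest violations, and suppose that $e\in E_i$ is involved in one. At most $z\Delta_1$ edges have an end in $V\cap(Z_i\cup V(E_i))$. At most $2y(\Delta_1+\Delta_2)$ edges lie in a set $E_j$ for which $e$ has an end in $V\cap(Z_j\cup V(E_j))$. Exchanging $e$ with any other edge gives fewer violations.
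\end{proof}

\begin{lemma}\label{lattice}
Fix lattices $\Lambda\subseteq\Lambda'\subseteq\mathbb Z^k$ and a finite set $T\subseteq\Lambda'$ generating $\Lambda'/\Lambda$. Suppose that $w_1,\dots,w_p\in\Lambda'$ differ pairwise by $O(K)$, where $K\ge1$, and that $\sum_i w_i\equiv\sum_{t\in T}m_tt\pmod\Lambda$ for integers $m_t$. Then there are integers $y_{it}=m_t/p+O(K)$ with $\sum_iy_{it}=m_t$ and $\sum_ty_{it}t\equiv w_i\pmod\Lambda$.
\end{lemma}

\begin{proof}
Let $\phi:\mathbb Z^T\to\Lambda'/\Lambda$ be the natural surjection. Split $(m_t)$ as evenly as possible into integer vectors $y_1,\dots,y_p$. The errors $w_i-\phi(y_i)$ sum to zero and differ by $O(K)$, so they have preimages $z_i$ of size $O(K)$. Now $\sum z_i\in\ker\phi$ has size $O(Kp)$. Using a fixed basis, write it as a sum of vectors $z'_i\in\ker\phi$ of size $O(K)$. Take $y_i+z_i-z'_i$.
\end{proof}

\section{Overview of the proofs}

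We cut $G$ into as many large parts as possible by deleting $O(n)$ edges. Some parts are bipartite up to $O(n)$ further edges. As in~\cite{bip}, we first distribute these exceptional edges among $\lfloor D/2\rfloor$ path systems, and then extend each system to a Hamilton cycle. Fictive edges represent what happens outside the part under consideration.

The extension step is Lemma~\ref{solid}. It rests on the robust component structure of K\"uhn, Lo, Osthus and Staden~\cite{KLOS} and on Lemma~\ref{exact}, which decomposes one component into paths with prescribed ends and vertex sets. Theorem~\ref{known}(ii) gives no control over individual cycles. We get around this by arranging that the last few paths have identical remaining requirements.

The distribution step takes place in a multigraph obtained by contracting the parts, in the spirit of Hilton's amalgamations~\cite{Hilton}. If exceptional edges never meet, then edge-connectivity suffices (Lemmas~\ref{ideal2} and~\ref{ideal3}). In such an idealized solution, one pattern $L$ occurs linearly often. We spend copies of $L$ to repair the places where exceptional edges do meet (Lemmas~\ref{local2} and~\ref{local3}). The repair can only fail in the configuration of Proposition~\ref{example}, which needs $3D+3$ vertices. Section~\ref{sec:odd} reduces odd degree to even degree, and Section~\ref{sec:proof} combines all steps.

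\section{Decomposing an expander into prescribed paths}

In this section a graph $H$ has $m\to\infty$ vertices and two \emph{sides} $A,B$. Either $H$ is bipartite with classes $A,B$, or $H$ is \emph{plain} and $A=B=V(H)$.

\subsection{Mixing graphs}
We say that $H$ is \emph{$(\xi,\zeta)$-mixing} if its degrees differ by at most $\xi m$ and, for some odd $3\le\ell\le1/\zeta$, any $a\in A$ and $b\in B$ are joined by at least $\zeta m^{\ell-1}$ walks of length $\ell$. (This way of measuring expansion is also used in~\cite{CFS}.) Then $\delta(H)\ge\zeta m$. \emph{Mixing} means $(o(1),\Omega(1))$-mixing. A plain graph and its bipartite double cover are mixing with comparable parameters. We record three facts, for $\xi\ll\zeta$.

\begin{itemize}
\item[(M1)] Deleting at most $\xi m$ vertices, and at most $\xi m$ edges at each vertex, leaves a $(4\xi,\zeta/2)$-mixing graph.
\item[(M2)] Let $p>0$ be constant. With probability $1-o(1/m)$, keeping each vertex with probability $p$ leaves a $(2\xi+o(1),\zeta/2)$-mixing graph. This remains true if vertices are kept in disjoint pairs and $o(m)$ of them are treated arbitrarily. Keeping each edge with probability $p$ leaves a $(\xi+o(1),p^\ell\zeta/2)$-mixing graph. A random orientation has $\Omega(m^{\ell-1})$ directed walks of length $\ell$ in each direction between any $a\in A$ and $b\in B$.
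\item[(M3)] In a mixing graph, suppose that $o(m^2)$ pairs of vertices are given, with each vertex in $o(m)$ pairs. Suppose that they are divided into batches of size $o(m)$, each with $o(m)$ forbidden vertices. Then the pairs can be joined by edge-disjoint paths of length at most $\ell+1$, so that each vertex lies on $o(m)$ paths and the paths of each batch have disjoint interiors avoiding its forbidden vertices.
\end{itemize}
Here (M1) follows by counting the destroyed walks, and (M2) by Azuma's inequality. For (M3) with $\eps m^2$ pairs, choose the paths greedily, avoiding vertices that are already interior to $\sqrt\eps m$ paths.

\begin{prop}\label{expand}
Let $H$ be bipartite.
\begin{itemize}
\item[(i)] Suppose that $H$ is $(\xi,\zeta)$-mixing and $\xi,\nu\ll\zeta,\tau$. If $S\subseteq A$ and $\tau m\le|S|\le|A|-\tau m$, then at least $|S|+\nu m$ vertices have at least $\nu m$ neighbours in $S$.
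\item[(ii)] Suppose that the degrees of $H$ are $\Omega(m)$ and differ by $o(m)$, and that every cut with two sides of size $\Omega(m)$ has $\Omega(m^2)$ edges. Then $H$ is mixing.
\end{itemize}
\end{prop}

\begin{proof}
Let $T$ be the set of vertices with at least $\nu m$ neighbours in $S$. If $|T|<|S|+\nu m$, then comparing degree sums gives $\partial(S\cup T)\le(\xi+3\nu)m^2$ and $|B\setminus T|\ge\tau m/2$. In (i), there are at least $\tau^2\zeta m^{\ell+1}/2$ walks of length $\ell$ from $S$ to $B\setminus T$. All cross this cut, and each edge lies on at most $2\ell m^{\ell-1}$ of them, a contradiction.

In (ii), the same estimate gives the conclusion of (i) on both sides, with $\tau m=\delta(H)/2$ and some constant $\nu$. Start with $S=N(a)$ and repeatedly replace $S$ by $T$. After boundedly many steps we obtain a whole side, and we continue to do so. This gives at least $(\nu m)^{\ell-1}$ walks from $a$ to each $b\in B$, for a fixed odd $\ell$.
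\end{proof}

\begin{lemma}\label{close}
Let $\xi\ll\zeta$ and let $H$ be bipartite and $(\xi,\zeta)$-mixing. Partition $V(H)$ into pieces of size one or two, and put a fictive edge on each piece of size two. Suppose that equally many pieces lie inside $A$ and inside $B$, and that there are at most $\xi m$ of these. Then some Hamilton cycle consists of all fictive edges and edges of $H$.
\end{lemma}

\begin{proof}
Choose $\xi\ll\nu\ll\tau\ll\zeta$. Form a digraph on the pieces meeting both sides, with an arc from $P$ to $P'$ if the $A$-vertex of $P$ is adjacent to the $B$-vertex of $P'$. By (M1) and Proposition~\ref{expand}(i), it is a robust $(\nu,\tau)$-outexpander, even after deleting $O(\xi m/\nu)$ pieces. So we can greedily join each piece inside $A$ to its own piece inside $B$ through $O(1/\nu)$ other pieces. Regard the two ends of each resulting path as a new piece and delete its interior. Now all pieces meet both sides, and Theorem~\ref{known}(i) applies.
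\end{proof}

It follows that a $(\xi,\zeta)$-mixing graph with $|A|=|B|$ has a Hamilton path between any distinct $a\in A$ and $b\in B$. In the plain case, use the double cover, with the two copies of each $v\ne a,b$ as a piece and with one piece formed by a copy of $a$ and a copy of $b$. In the bipartite case, Lemma~\ref{close} first gives a perfect matching of $H-a-b$. Use its edges and $\{a,b\}$ as pieces.

\subsection{Approximate and exact decompositions}
A \emph{task} is a triple $(S,a,b)$ with distinct $a\in S\cap A$ and $b\in S\cap B$, and with $|S\cap A|=|S\cap B|$. A \emph{solution} is a path from $a$ to $b$ with vertex set $S$. The \emph{demand} of the task at $v$ is the degree of $v$ in a solution, and the task \emph{affects} $v$ if this is less than two. A family of tasks is \emph{sparse} if each task affects $o(m)$ vertices and each vertex is affected by $o(m)$ tasks. Closing up linear forests in a random reservoir, as in the next proof, is a known technique; compare~\cite{GGKLO,Granet}.

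\begin{lemma}\label{approx}
Let $H$ be mixing with degrees $2\Delta+o(m)$, and let $\eta>0$ be constant. Then every sparse family of at most $\Delta-\eta m$ tasks has edge-disjoint solutions.
\end{lemma}

\begin{proof}
Reserve a random subgraph $\Gamma$ with edge probability $\eta$. It is mixing. Apply Theorem~\ref{classic}(i) to $H-\Gamma$. Each vertex has degree less than two in only $o(m)$ of the forests. So at least $\Delta-2\eta m/3$ of them, viewed as spanning forests, have $o(m)$ components. Assign distinct such forests to the tasks at random.

From the forest of a task $(S,a,b)$, delete the affected vertices, and add a fictive path $ab$. This gives a linear forest on $S$ with $o(m)$ paths. Since the assignment is random, with high probability each vertex is an end in only $o(m)$ of these forests.

Let $p$ be a sufficiently small constant. Orient every path, and delete each real edge directed from $A$ to $B$ independently with probability $p$. With high probability each vertex is now an end in at most $3pm$ forests. Treat the tasks in turn. At any time at most $6pm$ edges of $\Gamma$ have been used at each vertex. By (M1) and (M2), the unused edges of $\Gamma$ on the ends of the current forest form an $(O(p),\zeta)$-mixing graph, where $\zeta$ does not depend on $p$. In the plain case we work in the double cover, with last vertices of paths on one side and first vertices on the other. Take the ends of each path as a piece. In the bipartite case only $o(m)$ pieces lie inside a side, equally many in each, as $|S\cap A|=|S\cap B|$. Lemma~\ref{close} closes the forest into a cycle, and deleting $ab$ gives a solution.
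\end{proof}

A set $X$ is a \emph{sample} of $H$ if $H[X]$ and $H-X$ are mixing and every vertex has a proportion $1/10+o(1)$ of its neighbours in $X$. A task is \emph{local} if it affects only vertices of $X$.

\begin{lemma}\label{exact}
Let $H$ be mixing with a sample $X$. Consider a sparse family of tasks, $\Omega(m)$ of them local, whose total demand at each vertex $v$ is $d_H(v)$. Then $H$ decomposes into solutions of these tasks.
\end{lemma}

\begin{proof}
Let the tasks be $(S_i,a_i,b_i)$ for $i\le d$, and let $W:=V(H)\setminus X$. In the bipartite case, move $o(m)$ vertices into $X$ so that $|W\cap B|=|W\cap A|+1$. Choose constants $\eta\ll\theta\ll p\ll\rho$, with $\rho$ small in terms of the constants in the hypotheses. Fix distinct $x_1,x_2\in X\cap A$. Choose disjoint sets $I_1,I_2$ of $r:=\rho m$ and $t:=\theta m$ local tasks not affecting $x_1,x_2$.

\step{Step 1: Partial solutions in $X$.}
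For $i\in I_1$, cover $S_i\cap X$ by a short path from $a_i$ to $x_1$ and a disjoint path from $x_2$ to $b_i$. For $i\in I_2$, choose a random set $X_i$ containing a proportion $p+o(1)$ of each side of $(S_i\cap X)\setminus\{a_i,b_i\}$, such that $(S_i\cap X)\setminus(X_i\cup\{b_i\})$ has equal sides. Cover this last set by a path starting at $a_i$, using distinct final vertices for distinct $i$. All these paths can be chosen greedily and edge-disjointly in $H[X]$, by (M1) and the remark after Lemma~\ref{close}. Each vertex of $X$ lies in $(p+o(1))t$ sets $X_i$, and each pair lies in $(p^2+o(1))t$.

\step{Step 2: The other tasks.}
Reserve a set $E^*$ of $r$ edges from each of $x_1,x_2$ to $W$. Let $R_1$ consist of $2(pt-\eta m)$ further random edges from each vertex of $X$ to $W$. Vertices of $W$ have degree $2(pt-\eta m)/9+o(m)$ in $R_1$. Reserve a random $R_2\subseteq H[W]$ such that they have degree $2(r+t-\eta m)+o(m)$ in $R_1+R_2$. The edges neither used nor reserved form a mixing graph with degrees $2(d-r-t+\eta m)+o(m)$. By Lemma~\ref{approx}, it contains solutions to all tasks outside $I_1\cup I_2$. These leave at most $3\eta m$ of its edges at each vertex.

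\step{Step 3: Covering the edges at $X$.}
At each $v\in X$, the number of unused edges outside $E^*$ equals the remaining demand of $I_2$. Greedily give each unused edge $uv$ inside $X$ to a task $i\in I_2$ with $u,v\in X_i$, so that each task receives a matching. Next split each $v\in X$ into two copies. The list of the $j$th copy consists of the tasks in $I_2$ with remaining demand at least $j$ at $v$. Share the remaining edges at $v$ outside $E^*$ so that the degree of each copy equals the size of its list. All lists have size at least $pt/2$, which exceeds the number of these edges at any vertex of $W$. So Theorem~\ref{classic}(ii) assigns the edges to tasks.

Each $i\in I_2$ now has a linear forest which meets its demands on $X$ and has $O(pm)$ ends in $W$, with $a_i,b_i$ on different paths. Using short paths in $R_2$, join it into one path from $a_i$ to $W\cap A$ and one from $b_i$ to $W\cap B$. Complete the solution by a Hamilton path of $R_2$ on their ends and the uncovered vertices. This is possible for all $i\in I_2$ in turn by (M1), since $\theta,p\ll\rho$.

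\step{Step 4: The last $r$ tasks.}
The unused edges are $E^*$ and a mixing graph on $W$, and each vertex of $W$ meets exactly $2r$ of them. Direct $E^*$ away from $x_1$ and towards $x_2$, and orient the other edges at random. In- and outdegrees in $W$ differ by $o(m)$. Make them equal by reversing short directed paths in $W$, chosen as in (M3). Identifying $x_1$ with $x_2$ gives an $r$-regular digraph. By (M1), (M2) and Proposition~\ref{expand}(i), Theorem~\ref{known}(ii) applies to it. We obtain $r$ paths from $x_1$ to $x_2$ with interior $W$. Any one of them completes any task in $I_1$.
\end{proof}

\section{Extending linear forests to a Hamilton decomposition}

Let $d=\Omega(n)$, and let $s\to\infty$ with $s=o(n)$. Consider a graph $H$ with at most $n$ vertices and all degrees $2d-o(n)$. We call it \emph{$s$-solid} if every cut with both sides of size at least $d$ has $\omega(sn)$ edges, and $H$ is either bipartite or cannot be made bipartite by deleting $O(sn)$ edges.

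\begin{lemma}\label{solid}
Let $H$ be $s$-solid, and let $X$ contain each vertex independently with probability $1/10$. With high probability, $X$ has the following property. Let $M_1,\dots,M_d$ be non-empty fictive linear forests on $V(H)$, without isolated vertices, such that
\begin{itemize}
\item[(i)] $H+\sum_iM_i$ is $2d$-regular;
\item[(ii)] each $M_i$ has $O(s)$ edges, and each vertex lies in $o(n)$ of the $M_i$;
\item[(iii)] if $H$ is bipartite with classes $A,B$, then $e_{M_i}(A)-e_{M_i}(B)=|A|-|B|$ for all $i$;
\item[(iv)] $\Omega(n)$ of the $M_i$ lie inside $X$.
\end{itemize}
Then $H+\sum_iM_i$ decomposes into Hamilton cycles $C_i\supseteq M_i$.
\end{lemma}

\begin{proof}
We refer to the indices $i\le d$ as colours.

\step{Step 1: Components and types.}
Partition $V(H)$ into as many \emph{components} of size $\Omega(n)$ as possible, with $o(n^2)$ edges between them. Each has size at least $2d-o(n)$. If a component can be made bipartite by deleting $o(n^2)$ edges, split it accordingly into two \emph{classes} $U,\bar U$, following the bipartition of $H$ if there is one. Otherwise it is a single class $U=\bar U$. Remove a set $Y$ of $o(n)$ vertices from the classes and components, so that every remaining vertex of each class $U$ has $2d-o(n)$ neighbours in $\bar U$. For a component $C=U\cup\bar U$, let $H_C$ consist of the edges between $U$ and $\bar U$.

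Each $H_C$ is mixing by Proposition~\ref{expand}(ii). To see this when $U=\bar U$, consider a cut of the double cover with $o(n^2)$ edges, given by sets $S,T\subseteq C$ in its two sides. All but $o(n^2)$ edges of $H_C$ lie inside $S\cap T$, outside $S\cup T$, or between $S\setminus T$ and $T\setminus S$. By maximality, one of $S\cap T$, $C\setminus(S\cup T)$ and $S\triangle T$ is almost all of $C$. The last option would make $C$ almost bipartite, so the cut has a side of size $o(n)$.

Let $k$ be the number of classes, and view them as the basis of $\mathbb Z^k$. A \emph{placement} $\kappa$ maps each vertex outside $Y$ to its class, and each $y\in Y$ to a class such that $y$ has $\Omega(n)$ neighbours in $\overline{\kappa(y)}$. The \emph{$\kappa$-type} of an edge $uv$ is $\kappa(u)+\kappa(v)$. The \emph{core} types $U+\bar U$ generate a lattice $\Lambda$. A type is \emph{big} if $\omega(sn)$ edges of $H$ have it.

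By solidity, the big types form a connected graph on the classes, possibly with loops, which is bipartite exactly when $H$ is. So for every placement they generate the same lattice $\Lambda'$. It consists of the vectors with equal sums over the two sides if $H$ is bipartite, and of the vectors with even sum otherwise. Put
\[
w_i^\kappa:=\sum_v(2-d_{M_i}(v))\kappa(v).
\]
These vectors lie in $\Lambda'$ and differ by $O(s)$. By (i), their sum is the sum of the types of all edges of $H$.

\step{Step 2: Splitting into blocks.}
Let $E$ be the set of edges of $H$ lying in no $H_C$. Fix a placement $\kappa$ and constants $1/q\ll\beta\ll1/k$. We split $E$ into sets $E_1,\dots,E_q$, in each of which every $y\in Y$ sends almost all its edges to a single class.

At each $y\in Y$ choose $q$ disjoint \emph{bundles} of $2(1-\beta)d/q$ edges, each bundle going to one class. As $q\gg k/\beta$, we can do this using at most a proportion $1-\beta/2$ of the edges from $y$ to any class. Fix the sequence of target classes and then choose the bundles at random. Among vertices with the same $\kappa(y)$ and the same sequence, distribute shifts $j\in\mathbb Z_q$ as evenly as possible. If $y$ has shift $j$, put its $c$th bundle in $E_{c+j}$. Put every other edge of $E$ in a random $E_b$. Let $\kappa_b$ be the placement for which the bundle of each $y$ in $E_b$ goes to $\overline{\kappa_b(y)}$. We fix an outcome with the following properties, which hold with high probability.
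\begin{itemize}
\item[(a)] Each $y\in Y$ has $2\beta d/q+o(n)$ edges of $E_b$ outside its bundle, and $\Omega(n)$ of them go to $\overline{\kappa(y)}$.
\item[(b)] The numbers of edges of a given $\kappa$-type in $E_1,\dots,E_q$ differ by $O(sn)$.
\item[(c)] Outside the bundles, $E_b$ has $\omega(sn)$ edges of every big non-core $\kappa$-type and $\kappa_b$-type.
\end{itemize}
So far nothing depends on $X$ or the $M_i$. With high probability, $X$ induces a sample of each $H_C$ and contains a proportion $1/10+o(1)$ of the ends outside $Y$ of each bundle. By Chebyshev's inequality, it also spans a proportion $1/100+o(1)$ of the edges of $E_1$ of each big non-core $\kappa_1$-type. These are the properties of $X$ that we need.

Choose $\rho n$ colours with $M_i$ inside $X$, where $\rho\ll1/q$, and call them \emph{local}. Divide the colours evenly into blocks $I_1,\dots,I_q$, with the local ones in $I_1$. By (b), (c) and Lemma~\ref{lattice}, we can move $O(sn)$ non-bundle edges of big non-core $\kappa$-types between the $E_b$ so that
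\begin{equation}\label{balance}
\sum_{uv\in E_b}(\kappa(u)+\kappa(v))\equiv\sum_{i\in I_b}w_i^\kappa\pmod\Lambda\qquad\text{for all }b.
\end{equation}
Choosing these edges at random moves $o(n)$ at each vertex. Then, by (a), move $o(n)$ non-bundle edges from each $y\in Y$ to $\overline{\kappa(y)}$ between the $E_b$ so that $d_{E_b}(y)=\sum_{i\in I_b}(2-d_{M_i}(y))$. This preserves~\eqref{balance}. Each $y$ now contributes equally to both sides of~\eqref{balance}, so it also holds with $\kappa_b$ in place of $\kappa$. These moves change only a proportion $o(1)$ of the edges in $E_b$ of any big non-core $\kappa_b$-type.

\step{Step 3: Colouring a block.}
Fix $b$, put $d':=|I_b|$, and use $\kappa_b$-types. Set aside the edges of $E_b$ from each $y\in Y$ to $\overline{\kappa_b(y)}$. The rest of $E_b$ has maximum degree at most $3\beta d'$. We split it into matchings $N_i$ avoiding $V(M_i)$, for $i\in I_b$.

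First distribute the $O(sn)$ edges whose types are not big greedily among the non-local colours, with $O(s)$ edges per colour. Let $m_t$ be the number of edges in $E_b$ of a big non-core type $t$. By~\eqref{balance} and Lemma~\ref{lattice}, there are quotas $y_{it}=(1+o(1))m_t/d'\ge1$ with sum $m_t$ which, once met, make the types in $N_i$ sum to $w_i^{\kappa_b}$ modulo $\Lambda$.

Treat these types in increasing order of $m_t$. While treating $t$, each colour covers at most $5k^2m_t/d'$ vertices, and these meet at most $15k^2\beta m_t$ edges of type $t$. So the local colours can greedily meet their quotas inside $X$. Lemma~\ref{swap} then distributes the other edges of type $t$, of which there are at least $m_t/2$. Finally, distribute the remaining edges of core type, which lie inside $Y$, greedily.

For each $y\in Y$ in turn, use the edges set aside to raise its degree to two in every colour. Do this so that their other ends are new to that colour. Choose greedily inside $X$ for the local colours, and use Lemma~\ref{swap} with $\Delta_1=1$ for the others.

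\step{Step 4: Completing the cycles.}
Each colour now has a linear forest $F_i\supseteq M_i$ with $o(n)$ edges, in which all vertices of $Y$ are internal. Every other vertex lies in $o(n)$ of these forests, and together they cover $E$. By the choice of quotas,
\begin{equation}\label{deficit}
\sum_{v\notin Y}(2-d_{F_i}(v))\kappa(v)\in\Lambda.
\end{equation}
View each path of $F_i$ as an edge between the components containing its ends. The resulting multigraph has even degrees by~\eqref{deficit}. It is connected, because all quotas are positive. An Euler tour pairs up the ends in each component $C$.

Join all but one of these pairs by short paths in $H_C$. Join the last two ends by short paths to new vertices $a_i,b_i$, one in each side of $H_C$, choosing any vertex for $o(n)$ colours. By (M3) this can be done for all colours, using only $H_C[X\cap C]$ for the local ones. By~\eqref{deficit}, the uncovered vertices of $C$ together with $a_i,b_i$ form a task. Lemma~\ref{exact} decomposes the rest of each $H_C$ into solutions, which complete the Hamilton cycles.
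\end{proof}

\section{Schemes with at most two terminals}

\subsection{Schemes and tours}
We consider multigraphs whose vertices are \emph{small vertices} and \emph{ports}, with loops allowed at ports. The ports are grouped into \emph{terminals}. A \emph{plain} terminal is a single port $U=\bar U$. A \emph{bipartite} terminal consists of ports $A$ and $B=\bar A$, and comes with a fixed integer $\beta$. Such a multigraph is a \emph{scheme of order $d$} if small vertices have degree $2d$, plain terminals have even degree, and each bipartite terminal has \emph{imbalance} $d(A)-d(B)=2\beta d$.

Connectivity and cuts always refer to the multigraph in which the ports of each terminal are identified. All cuts are even. A scheme of order $d$ is \emph{linked} if all cuts have at least $2d$ edges, and a cut with exactly $2d$ edges is \emph{tight}. A \emph{tour} is a connected scheme of order one. Every scheme of order $d$ splits into $d$ schemes of order one. Indeed, add edges $U\bar U$ until all degrees are divisible by $2d$, split the ports into vertices of degree $2d$, and apply Petersen's theorem.

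Some edges may be \emph{marked}. An end of a marked edge at a port carries a \emph{name}, and each name occurs at only one port. We require that the marked edges form a simple graph on the names and small vertices. A tour is \emph{proper} if no name occurs more than twice, and it stays connected when each pair of equally named ends is moved to a new vertex of its own.

Let $L$ be a tour without marked edges and without edges between small vertices. Its \emph{transversal paths} are its edges between distinct terminals and its paths between distinct terminals through one small vertex. Such a small vertex is also called \emph{transversal}. A scheme is \emph{adapted} to $L$ if each of its unmarked edges joins a small vertex to a port and occurs twice in $L$.

\subsection{Splitting a scheme of order two}

\begin{lemma}\label{halve}
Let $Q$ be a scheme of order two with at most two terminals, in which every cut separating the terminals has at least four edges. Suppose that the small vertices not having three edges to a single terminal induce a graph of maximum degree at most one. Then $Q$ splits into two tours. Moreover, given two edges which have a common port and no small end, we can put them in different tours.
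\end{lemma}

\begin{proof}
Divide the ends at each plain terminal between two ports so that the imbalance is divisible by four, keeping the given ends together. It then suffices to treat bipartite terminals.

Colour the edges along an Euler tour. Change colour at each passage through a small vertex, and at each passage which enters and leaves a terminal by the same port. There is an even number of changes at each small vertex and each terminal, so this is consistent. Both colour classes are schemes of order one. We may prescribe some passages, as long as splitting them off leaves the multigraph connected.

Suppose that a small vertex $z$ has edges to ports $U,U,U'$ of one terminal, and a fourth edge $e$. Delete $z$ and attach $e$ to $\overline{U'}$. The imbalance changes by a multiple of four, and our hypotheses persist. A solution of the new instance extends: colour the two edges $zU$ differently, and give $zU'$ the colour opposite to that of $e$. So we may assume that there is no such $z$. Now the edges between small vertices form a matching, and we only need each colour to join the terminals.

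Prescribe the given pair as a passage. If there is one terminal, or both given edges join the two terminals, we are done. Otherwise this passage does not affect connectivity, and we proceed as follows.

Suppose that some small vertex has two edges to each terminal. Prescribe these two pairs. Then both colours join the terminals, and at least two edges remain in every cut between them.

Otherwise the small vertices form adjacent pairs $x,y$. Each has two edges to one terminal, its \emph{home}, and one \emph{exit} edge to the other terminal. If $x,y$ have different homes, prescribe the two home edges at each. Then both colours join the terminals, and the path through the exits and $xy$ preserves connectivity. If they have the same home and their exits end at the same port, prescribe the two exits as a passage. Again both colours join the terminals, and at least two edges remain in every cut between them.

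Suppose that there are pairs, and that each has a common home and exits ending at different ports. Delete all exits and all edges $xy$. In each remaining component the number of colour changes is still even, so we can colour it as above. For each pair, we may give both exits either colour and give $xy$ the other. The colour of the exits joins the terminals. If there are two pairs, use different colours for them. If there is just one, some edge joins the terminals directly, and we use the colour opposite to it.

Finally, if there are no small vertices, at least four edges join the terminals. At a terminal without a prescribed passage, two of them share a port. Prescribe this pair.
\end{proof}

\begin{lemma}\label{ideal2}
A linked scheme with at most two terminals and at most one edge between small vertices splits into tours.
\end{lemma}

\begin{proof}
Split it into schemes of order one, with as many tours as possible. Suppose that one of them, $I$, is disconnected. If possible, choose $I$ without an edge between small vertices. It has two components, each with one terminal. Let $S$ be one of them. Some other member $J$ has at least four edges in this cut.

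If $I$ has no edge between small vertices, then moving a small vertex across the cut adds two edges of $I$ and removes at most two of $J$. Otherwise $J$ is a tour, and $I$ has at least two edges in every other cut. In both cases Lemma~\ref{halve} splits $I+J$ into two tours, a contradiction.
\end{proof}

\subsection{Finding proper tours}

\begin{lemma}\label{local2}
Let $Q_0$ be a linked scheme with at most two terminals and $k$ marked edges, adapted to $L$. Then for some $M\le2k$, the scheme $Q_0+ML$ splits into proper tours with at most five marked edges each.
\end{lemma}

\begin{proof}
Let $t$ be the number of transversal paths of $L$; it is even. We replace each marked edge $e$ by a walk. For each small end $z$ of $e$, choose a port $U$ adjacent to $z$ in $L$, move this end to $\bar U$, and add an unmarked edge $zU$. Use the same $U$ for all marked edges at $z$, except when $t=2$ and $z$ is transversal. In that case, if the other end of $e$ is also transversal, leave $e$ unchanged; there is at most one such edge. If it is not, choose $U$ in the terminal which contains the other end or is adjacent to it in $L$.

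The new scheme is linked, so it splits into tours by Lemma~\ref{ideal2}. Whenever two marked edges of a tour $I$ share a port, separate them by applying Lemma~\ref{halve} to $I+L$. This happens at most $k$ times.

Now restore the marked edges one at a time. If $e$ lies in the tour $I$, reverse its replacement in $I+L$, taking the edges $zU$ from $L$. We claim that Lemma~\ref{halve} applies to the result. Every non-transversal small vertex meets at most one marked edge, so it has three edges to one terminal. The transversal vertices induce a graph of maximum degree at most one: either there are at most two of them, or each meets at most one marked edge.

Consider a cut separating the terminals. Restoring $e$ removes at most two edges from it, which is harmless if $L$ has at least four edges in the cut. Otherwise $t=2$, and every non-transversal small vertex lies on the side of its terminal. By our choice of ports, the walk replacing $e$ then crosses the cut at most once, and nothing is lost. This proves the claim.

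In the end no name is repeated in any tour, so all tours are proper.
\end{proof}

\section{Schemes with three terminals}

Throughout this section there are three terminals, all plain.

\subsection{Independent small vertices}

\begin{lemma}\label{ideal3}
A linked scheme without edges between small vertices splits into tours.
\end{lemma}

\begin{proof}
Let $d$ be the order. Loops can be added to any tour, so ignore them. At each small vertex $z$, pair up the edges to form as many paths between distinct terminals as possible. If $z$ has $z_j$ edges to terminal $j$, then $\min\{z_j,2d-z_j\}$ of these paths end there. Regard them as a \emph{group} of edges on $\{1,2,3\}$, and regard each edge between terminals as a group by itself. Groups have size at most $d$. The degree of $j$ is the size of a smallest cut separating it from the other terminals, so it is even and at least $2d$.

Given a colouring, the edges of one group in one colour have no or two vertices of odd degree. In the second case, call the edge joining these two a \emph{net edge}. It suffices to find a $d$-colouring in which the net edges of each colour have positive even degree at $1$, $2$ and $3$. Indeed, realize the net edges as paths or edges. Each small vertex then has an even number of unused edges to each terminal, and we give them in parallel pairs to its remaining colours.

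We show that such a colouring exists for any grouped multigraph as above. We may assume $d\ge2$. The following reductions are valid whenever all degrees stay at least $2d$. We may merge two groups of total size at most $d$. We may delete two parallel edges of a group, and later give them the same colour. We may replace edges $ij,ik$ of a group by $jk$, and later give both its colour. Assume that none applies.

Suppose that $1$ and $2$ have degree greater than $2d$. Then every edge $12$ is a group by itself, so there is at most one. Hence $3$ also has degree greater than $2d$, and all groups are singletons. This is absurd. So we may assume that $2$ and $3$ have degree $2d$. If $1$ does too, each pair has multiplicity $d$. K\"onig's theorem, applied to groups and pairs, then gives $d$ triangles, each meeting every group at most once.

Otherwise no group contains both $12$ and $13$, and $23$ has multiplicity less than $d$. Divide the edges at $2$ into $d$ pairs, none inside a group and none consisting of two edges $23$. This is an equitable $d$-edge-colouring of a bipartite multigraph with $2d$ edges and maximum degree at most $d$, so it exists. Do the same at $3$. Combine pairs sharing an edge $23$ into triangles, and match the other pairs at $2$ with the other pairs at $3$. These are the required colour classes.
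\end{proof}

\subsection{Finding proper tours}
Let $Q_0$ be adapted to $L$. We \emph{fold} each non-transversal small vertex $z$ into its terminal: delete its unmarked edges, and move its marked ends to the terminal, with the name $z$. This preserves linkedness. A splitting of the folded scheme $Q_0+ML$ into proper tours unfolds to one of the original scheme, by restoring unmarked edges to give $z$ degree two in each tour.

Suppose that after folding, $L$ is a $5$-cycle $PxWyR$, where $P,W,R$ are the terminals. Its \emph{chords} have the types
\[
a=xy,\qquad b=xR,\qquad c=yP,\qquad f=PW,\qquad g=RW,
\]
and they are all marked. There is a symmetry exchanging $P,x,b,f$ with $R,y,c,g$. Consider the following conditions on the folded scheme $Q_0$.
\begin{itemize}
\item[(D$_P$)] There is an $f$-chord, and all $f$-chords and some $c$-chord have the same name at $P$.
\item[(D$_W$)] There are $a$-, $f$- and $g$-chords, and all $f$- and $g$-chords have the same name at $W$.
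\item[(O$_P$)] (D$_P$) holds, there is a $b$-chord but no $g$-chord, $\{P\}$ and $\{R,y\}$ are tight, and $\{P,x\}$ is not.
\item[(O$_W$)] (D$_W$) holds, and $\{P,x\}$ and $\{R,y\}$ are tight.
\end{itemize}
Define (D$_R$) and (O$_R$) by symmetry. We call $(Q_0,L)$ \emph{obstructed} if $L$ folds to such a $5$-cycle and (O$_P$), (O$_R$) or (O$_W$) holds.

\begin{lemma}\label{local3}
Let $Q_0$ be a linked scheme with $k$ marked edges, adapted to $L$. Suppose that $L$ has $t$ transversal paths, at least one of them an edge, and that $(Q_0,L)$ is not obstructed. Then for some $M=O_t(k)$, the scheme $Q_0+ML$ splits into proper tours with at most six marked edges each.
\end{lemma}

\begin{proof}
After folding, all small vertices are transversal. An \emph{$L$-edge} is an unmarked edge parallel to an edge of $L$. A terminal is \emph{thin} if exactly two transversal paths of $L$ end there. The small vertices on these two paths are its \emph{satellites}. A cut is \emph{critical} if one side consists of a thin terminal and some, possibly none, of its satellites. Any other cut either isolates a small vertex or contains at least four edges of $L$.

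\step{Case 1. Not all terminals are thin.}
Let the terminals be $U_1,U_2,U_3$, where $U_1U_2\in L$. No transversal path joins two thin terminals, so we may assume that $U_2$ is not thin. We remove tours from $Q_0+ML$ until no marked edge is left, and then apply Lemma~\ref{ideal3}. Each removed tour will consist of $O(t)$ $L$-edges and one or two marked edges, with no repeated name. It will cross each critical cut twice, except that it may cross a non-tight one four times. If $M$ is a large multiple of $tk$, there are enough $L$-edges and the remainder stays linked.

We use the following operation, called \emph{settling} $U_1$. If $U_1$ is not thin, add one or two edges $U_1U_2$ to make its degree even. If $U_1$ is thin, it has at most one satellite $w$, and at most one chosen marked edge will meet $\{U_1,w\}$. Add $L$-edges so that $w$ has one edge to $U_1$ and one leaving $\{U_1,w\}$. Then add edges $U_1U_2$ until exactly two edges leave $U_1$.

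Suppose first that $U_3$ is thin. Contract all vertices other than $U_3$ and its satellites to a vertex $U^*$. The two paths at $U_3$ become a cycle $C$ of length at most four. If no marked edge is a chord of $C$, take any marked edge. Add it to $C$ if it is a loop, and substitute it for a parallel edge otherwise. If there is a marked chord, then $C=U_3xU^*y$. Let $p$ and $q\le1$ be the multiplicities of $U_3U^*$ and $xy$, and let $d$ be the current order. Then
\[
\partial(U_3)+\partial(\{U_3,x,y\})=4d+2p-2q,\qquad \partial(\{U_3,x\})+\partial(\{U_3,y\})=4d+2p.
\]
If $q=1$, then $p\ge1$ and, say, $\{U_3,y\}$ is not tight. Take the cycle $U_3xyU^*$. If $q=0$, each of the two sums involves a non-tight cut. These two sets differ in one vertex, say $y$. Take the triangle $U_3yU^*$, and two $L$-edges from $x$ to whichever of $U_3,U^*$ is separated from $x$ by both cuts. In all cases, undo the contraction, complete the degrees of the small vertices other than $w$ by $L$-edges, and settle $U_1$. The result is a tour as required.

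Now suppose that $U_3$ is not thin, and take any marked edge $e$. If $U_1$ is not thin, complete the degrees of the small ends of $e$ by $L$-edges. At least two transversal paths of $L$ at $U_3$ avoid these small ends. Use one or two to make the degree of $U_3$ even. Give each unused small vertex two parallel $L$-edges, and settle $U_1$.

If $U_1$ is thin, settle it first. All small vertices other than $w$ lie on paths of $L$ from $U_2$ to $U_3$, and there are at least three such paths. Complete the degrees of the small ends of $e$. If both lie on such paths, do so by extending $e$ to a path from $U_2$ to $U_3$. Enough paths remain to make all degrees even while joining $U_2$ to $U_3$. Again, give each unused small vertex two parallel $L$-edges.

\step{Case 2. All terminals are thin.}
Now $L$ is a cycle through the terminals $P,W,R$, where $RP$ is an edge. If $PW$ is also an edge of $L$, subdivide it by a new small vertex $x$, and join $x$ in $Q_0$ only to $P$, by unmarked edges. At the end we suppress or delete $x$ in each tour. This leaves an even number of edges $PW$, which can be added to any tour. Treat $RW$ likewise. Obstructions need chords at both $x$ and $y$, so we create none. Thus we may assume that $L=PxWyR$.

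A marked loop can be added to a copy of $L$, and a marked edge parallel to an edge of $L$ can be exchanged into one. So assume that only chords are marked. We use induction on their number, allowing arbitrary $L$-edges in $Q_0$. We need the following tours and their mirror images $J_{ag}$, $J_{bf}$, $H_R$. The last column lists the critical cuts crossed four times; the others are crossed twice.
\[
\begin{array}{lll}
J_{af}&PWxyR&\{P,x\},\{W,y\}\\
J_{cg}&PxWRy&\{W,y\},\{P,R\}\\
J_{bc}&PyWxR&\{P,x\},\{R,y\}\\
J_{cf}&L-Wy+c+f\quad&\{P\},\{P,x\},\{W,y\},\{P,R\}\\
H_P&PyRxW&\{P,x\},\{W,y\},\{P,R\}\\
H_W&PxyRW&\{W,x\},\{W,y\},\{P,R\}
\end{array}
\]
The first four are proper for any choice of names.

\step{Step 1: A first splitting.}
Let $d$ be the order of $Q_0$. By Theorem~\ref{classic}(iii), split off edges at the terminals, setting loops aside, to get a $2d$-regular $2d$-edge-connected multigraph on five vertices. Its multiplicities are at most $d$. Divided by $d$, it is a fractional $2$-factor of $K_5$. It is well known that in an extreme fractional $2$-factor, the fractional edges form an even number of disjoint odd cycles. So ours is a convex combination of Hamilton cycles. Any of these uses all edges of multiplicity $d$, and induction gives a Hamilton decomposition. Undoing the splitting, and adding the loops anywhere, splits $Q_0$ into tours.

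Whenever one or two tours together with a new copy of $L$ can be split into tours so that more of them contain chords, do so. This happens at most $k$ times. Since
\[
H_P+H_W+L=J_{af}+J_{bf}+J_{cg},\qquad H_P+H_R+L=J_{bc}+J_{bf}+J_{cg},
\]
at most one of the patterns $H_P,H_R,H_W$ occurs in the end.

\step{Step 2: All other tours are proper.}
Let $I$ be one of our tours, containing an $f$-chord $e$ and another chord of type $c$, $f$ or $g$. If $J$ is a tour in $I+L$ containing $e$ but not this other chord, then $I+L-J$ is disconnected. There are three possibilities.
\begin{itemize}
\item[(A)] $I$ has a $b$-chord. Taking $J=J_{bf}$ shows that this chord and $e$ form a cut of $I$ separating $x,W$ from $P,R$.
\item[(B)] $I$ has an $a$-chord and no $b$-chord. Taking $J=J_{af}$ shows that this chord and $e$ form a cut separating $P,x$ from $W,y$.
\item[(C)] $I$ has no chord at $x$. Let $J$ be the cycle $PWyR$ together with two parallel edges at $x$, one from $I$ and one from $L$. We find that $I$ contains the path $PxW$ and no second $f$-chord.
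\end{itemize}
So every tour has at most one $f$-chord and, by symmetry, at most one $g$-chord. Hence it has at most six chords. Two $c$-chords never share a name, and neither do two $b$-chords. So no name occurs three times. If a name is repeated, we may assume by symmetry that $I$ is as above and that $e$ is involved.

In (A), there is no $g$-chord, and $e$ shares a name $u$ with a $c$-chord. After detaching $u$, the tour consists of the path $RxWuy$, an edge from $y$ to $P$ or $R$, and edges $RP$. It is connected unless $I=H_P$. In (B), there is no $c$-chord, so there is a $g$-chord. The cut and the parity of $d_I(W)$ force $I=H_W$.

In (C), if $I$ has a $g$-chord, then the mirror images of (A)--(C) show that $I$ contains $WyR$. Otherwise $I$ has a $c$-chord, and so it has an edge $RP$, since $R$ has positive even degree. In both cases $L$-edges connect the three terminals, and $I$ is proper.

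\step{Step 3: The remaining patterns.}
Step 2 remains valid if we permute chords of the same type among the tours. Suppose that a copy of $H_P$ is improper, so that its $c$- and $f$-chords share a name $u$. If some $f$-chord has another name at $P$, exchange the two $f$-chords. This spoils no other copy of $H_P$, as only one $c$-chord has the name $u$. The same argument applies to $H_R$, and to $H_W$, of which there is at most one copy. So we are done unless, up to symmetry, $H_P$ occurs and (D$_P$) holds, or $H_W$ occurs and (D$_W$) holds. The cuts listed for that pattern are then not tight in $Q_0$.

We choose a proper tour $J$ from the table whose listed cuts are not tight. Then $Q_0+2L-J$ is linked and has fewer chords. It remains to make sure that it is not obstructed.

Suppose that (D$_P$) holds with the name $u$, that there is a $g$-chord, and that $\{P,x\}$, $\{W,y\}$, $\{P,R\}$ are not tight. Take $J_{cg}$, using the $c$-chord at $u$. Afterwards (D$_P$) fails, an $f$-chord remains and $\{P,x\}$ is not tight. This excludes all three obstructions. So assume that neither this situation nor its mirror image occurs.

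If $H_P$ occurs and (D$_P$) holds, there is thus no $g$-chord. Since (O$_P$) fails, $\{P\}$ or $\{R,y\}$ is not tight. Take $J_{cf}$ or $J_{bc}$ accordingly, using the $c$-chord at $u$. Afterwards (D$_P$) fails and there is no $g$-chord, as required.

If $H_W$ occurs and (D$_W$) holds, then since (O$_W$) fails we may assume that $\{P,x\}$ is not tight. Take $J_{af}$. Afterwards there is a $g$-chord and no $a$-chord, so (O$_P$) and (O$_W$) fail. As the mirror situation above does not occur, either (D$_R$) fails or $\{R,y\}$ is tight. So (O$_R$) fails too.
\end{proof}

\section{Removing a perfect matching}\label{sec:odd}

From now on, $G$ is a $(D-1)$-edge-connected $D$-regular graph on $n$ vertices with $D=\Omega(n)$. Partition $V(G)$ into as many \emph{parts} of size $\Omega(n)$ as possible, with $O(n)$ edges between them. By~\eqref{small}, each part has at least $D-O(1)$ vertices. By maximality, a set $S$ with $\partial(S)=O(n)$ differs from a union of parts in $o(n)$ vertices, and hence in $O(1)$ vertices by~\eqref{small}. A sequence of counterexamples to Theorem~\ref{main}, or to Theorem~\ref{two} with $K\to\infty$, satisfies
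\begin{equation}\label{cases}
\text{there are at most two parts, or there are three parts and }n\le3D+2.
\end{equation}

\begin{lemma}\label{odd}
If $D$ is odd and~\eqref{cases} holds, then $G$ has a perfect matching $M$ with $O(1)$ edges between parts such that $G-M$ is $(D-1)$-edge-connected.
\end{lemma}

\begin{proof}
Here $n$ is even, and $\partial(S)$ has the parity of $|S|$. Call a cut \emph{light} if both sides have at least $D$ vertices and it has at most $1.01D$ edges, and \emph{tight} if it has $D-1$ edges. It suffices that $M$ has $O(1)$ edges between parts, at most two edges in each light cut, and none in a tight cut. Indeed, cuts with a side of size less than $D$ are handled by~\eqref{small} in $G-M$. Any other cut has at least $2n$ edges or contains $O(1)$ edges of $M$.

The light cuts fall into at most three \emph{families}, according to the parts they separate. Fix a member $S$ of a family. By edge-connectivity, no vertex has more than $(\partial(S)+1)/2$ edges across it. Call a vertex with at least $0.48D$ such edges a \emph{border vertex}; there are at most two. If $S\triangle Y$ is in the family, with $|Y|=O(1)$, then $\partial(Y)\le2.02D$. So $|Y|\le2$, and $Y$ consists of border vertices.

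Let $M$ be given by Theorem~\ref{classic}(iv). With probability at least $0.99$, it has $O(1)$ edges between parts. If $S$ has a border vertex, consider the at most two odd cuts $S\triangle Y$ with $Y$ a set of border vertices. They have at most $1.1D$ edges. So with probability at least $0.9$ each is crossed once, and then the whole family is crossed at most twice. If $S$ has no border vertex, it is crossed more than twice with probability at most $0.26$, and at most $0.01$ if it is odd. A tight cut is crossed with probability less than $1/2$.

Thus a union bound succeeds if there is no tight cut. It also succeeds if there is exactly one, unless two further families are even cuts without border vertices. In that case we have three even light sets, one around each part. They are disjoint: the inequality $\partial(S\setminus S')+\partial(S'\setminus S)\le\partial(S)+\partial(S')$ shows that a common vertex would be a border vertex of both. This gives $n\ge3D+3$, contrary to~\eqref{cases}.

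Finally, suppose that there are two tight cuts. Tight cuts cannot cross, since all four corners would then be tight and we would have four parts. So there are disjoint tight sets $T_1,T_2$ whose union has a non-empty complement $Y$. Choose $|Y|$ minimal. By~\eqref{cases}, $|Y|\le D-1$. As $|Y|$ is even and $\partial(Y)\le2(D-1)$, it follows from~\eqref{small} that $Y$ is a clique of order $2$ or $D-1$. By the estimates above, each $G[T_i]$ has a perfect matching with $O(1)$ edges between parts. Combine these with a perfect matching of $Y$.

The cuts in the families of $T_1$ and $T_2$ are crossed at most twice. If $T_i\triangle Y'$ is tight and $|Y'|=2$, then $|Y|=2$ by minimality, and $Y'=Y$ is the set of border vertices. So this cut is not crossed. There is no further family. Indeed, if $|Y|=D-1$, then no vertex has more than $D/2$ edges across the cut at $Y$, so cuts close to $Y$ have at least $2D-O(1)$ edges. If $|Y|=2$, a further light cut $S$ would split, say, $T_2$ into two sets of size $D\pm O(1)$ with total size at most $2D-2$. By~\eqref{small} their boundaries sum to at least $4D-O(1)>\partial(T_2)+2\partial(S)$, which is impossible.
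\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{two}]
We show that a graph $G$ satisfying~\eqref{cases} is decomposable. Let $d:=\lfloor D/2\rfloor$. Let $G':=G$ if $D$ is even, and otherwise obtain $G'$ by deleting the matching of Lemma~\ref{odd}. Then $G'$ is $2d$-regular and $2d$-edge-connected, and we keep the same parts.

\step{Step 1: Constructing a scheme.}
If a part can be made bipartite by deleting $O(n)$ edges, split it accordingly into sets $U,\bar U$. Otherwise let $U=\bar U$ be the whole part. When there are three parts, they are almost complete, so the second case applies. Call the edges between $U$ and $\bar U$ \emph{core} edges. There are $O(n)$ other edges.

Rank the vertices by their non-core degrees $n_1\ge n_2\ge\cdots$. Let $Z$ consist of the first $s$ vertices, and remove $Z$ from the sets $U$. We choose $s\to\infty$ slowly, so that
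\begin{itemize}
\item[(a)] $s(n_s+s)=o(n)$;
\item[(b)] for every $\eta>0$ there is a constant $h$ with $\sum_{h<j\le s}n_j\le\eta n$;
\item[(c)] in each part, the core edges avoiding $Z$ form an $s$-solid graph $H_j$.
\end{itemize}
Here (b) and (c) hold for all sufficiently slowly growing $s$. We can ensure (a) because $\sum n_j=O(n)$ and the harmonic series diverges.

Delete the edges of the $H_j$ and contract each $U$ to a port. This gives a linked scheme $Q$ of order $d$, with small vertices $Z$ and with $\beta=|A|-|B|$ at a bipartite terminal. If $z\in Z$ was removed from $U$, call the edges $z\bar U$ \emph{fillers}. There are $O(n)$ non-fillers.

\step{Step 2: Finding a frequent tour.}
For each edge between small vertices, move both ends to the ports from which they were removed, and add a filler at each of the two vertices. This changes $o(n)$ edges and gives a linked scheme $Q'$. Split $Q'$ into tours by Lemma~\ref{ideal2} or~\ref{ideal3}.

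For a tour $J$, let $\nu(J)$ count its non-fillers which meet $Z$ or are marked. (No edge is marked yet.) We may assume that
\begin{equation}\label{norm}
\text{each tour $J$ has $O(1+\nu(J))$ edges between ports.}
\end{equation}
Indeed, some tour has $O(1)$ non-fillers. Comparing with it, the unmarked edges of $J$ between ports contribute $O(1+\nu(J))$ to each imbalance. If there are $\omega(1+\nu(J))$ such edges, their limiting proportions give a non-negative combination of edge types with imbalance zero. So there is also such a combination with bounded even coefficients. Move the corresponding edges to a tour with $O(1)$ edges between ports. This leaves a copy of every edge in $J$ and decreases the sum of the squares of the numbers of these edges. So a distribution minimizing this sum satisfies~\eqref{norm}.

Call a tour \emph{$h$-simple} if it has at most $h$ edges between ports and only fillers at small vertices of rank greater than $h$. For fixed $h$ there are boundedly many such multigraphs. Call one \emph{frequent} if it occurs $\Omega(n)$ times. By (b), the proportion of tours which are not frequent and $h$-simple tends to zero as $h\to\infty$. By~\eqref{norm}, any $\eta n$ tours contain $O(h'\eta n+\sum_{h'<j\le s}n_j)$ non-fillers, for every $h'\ge1$. So as $h\to\infty$, the number of non-fillers in those tours, divided by $n$, also tends to zero.

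Let $L$ be a frequent tour which is $h_0$-simple for some constant $h_0$. If there are three terminals $U_1,U_2,U_3$, we choose $L$ more carefully. We have $|U_j|=D\pm O(s)$, and~\eqref{small} gives $\sum_j\partial_G(U_j)\ge D(3D+3-n+s)-O(s^2)$. Edges at $Z$ contribute at most $sD$ to this sum. So $Q$ has at least $(3D+3-n)d-o(n)$ edges between distinct terminals. Hence we can choose $L$ to contain at least one such edge. If $D$ is odd, then $n\le3D+1$, and we choose $L$ to contain at least two.

\step{Step 3: Obtaining proper tours.}
Take $h$ large and then $\eta'$ small. For each frequent $h$-simple tour, set aside all but $\eta'n$ of its copies and remove them from $Q$. Let $Q_0$ be the remaining scheme. Consider a cut. If all tours set aside cross it twice, its excess over twice the order is the same in $Q_0$ as in $Q$. Otherwise its excess in $Q_0$ is at least $2\eta'n-o(n)$. So $Q_0$ is linked, and its tight cuts are tight in $Q$.

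Mark every edge of $Q_0$, except for the fillers at vertices where $L$ has two fillers. Identify the marked edges with distinct corresponding edges of $G'$, whose ends provide the names. Then $Q_0$ is adapted to $L$. By the choice of $h$ and $\eta'$, the number of marked edges is an arbitrarily small multiple of $n$.

We claim that $(Q_0,L)$ is not obstructed. Otherwise $L$ has only one edge between distinct terminals, so $D$ is even and $G'=G$. Regard $P,W,R$ as vertex sets of $G$, including the folded vertices. A chord in a tour set aside has $\Omega(n)$ marked parallel copies in $Q_0$. These can all share a name only if it is a small end of that chord. So the statements about $f$- and $g$-chords in the obstruction hold for all corresponding edges of $G$.

If (O$_P$) holds with the name $u$, put $(T_1,u_1,v):=(P,u,x)$. If (O$_W$) holds with the name $w$, put $(T_1,u_1,v):=(P\cup\{x\},x,w)$. The case (O$_R$) is symmetric. Let $T_2:=R\cup\{y\}$, $u_2:=y$ and $B:=W\setminus\{v\}$. Then $T_1,T_2,B,\{v\}$ partition $V(G)$, we have $\partial(T_i)=D$ and $u_1u_2\in E(G)$, and all edges leaving $B$ end in $\{u_1,u_2,v\}$.

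Each $u_i$ has at least two neighbours outside $T_i$, so $|T_i|\ge D+1$ by~\eqref{small} and its equality case. By edge-connectivity, $u_i$ has at most $d$ neighbours outside $T_i$. So at most $D-2$ edges join $B$ to $\{u_1,u_2\}$. There are at least $|B|(D-|B|)$ such edges, and therefore $|B|\ge D$. Thus $n\ge3D+3$, which proves the claim.

Apply Lemma~\ref{local2} or~\ref{local3}, using at most half of the copies of $L$ set aside. We have now split $Q$ into $d$ proper tours with $O(1)$ marked edges each. Reserve $\rho n$ unused copies of $L$, for a small constant $\rho$. Redistribute the unmarked edges of the other tours as for~\eqref{norm}. They stay proper, and every tour has $O(s)$ edges.

\step{Step 4: Constructing the Hamilton cycles.}
Every class of parallel unmarked edges occurs in a tour set aside, so it has size $\Omega(n)$. We identify these edges with the remaining corresponding edges of $G'$, so that their ends outside $Z$ meet no other edge of the same tour. Choose a random set $X$ as in Lemma~\ref{solid} in each $H_j$. With high probability, in each class $\Omega(n)$ of these edges of $G'$ have all their ends outside $Z$ in the random sets. Use such edges greedily for the reserved copies of $L$. For the other tours, apply Lemma~\ref{swap} to each class in turn. This is possible by (a).

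As the tours are proper, they become linear forests $F_1,\dots,F_d$ in $G'$ in which all vertices of $Z$ are internal. They partition the edges outside the $H_j$. The paths of each $F_i$, viewed as edges between terminals, form a connected multigraph with even degrees. Fix an Euler tour of it.

Cut this Euler tour at each passage through the first terminal. Replace each resulting segment by a fictive path through those vertices of $H_1$ which it contains, in order. This gives linear forests $M_i$ with $d_{M_i}(v)=d_{F_i}(v)$ for all $v\in V(H_1)$. They satisfy the hypotheses of Lemma~\ref{solid}: condition (iii) is the imbalance condition on tours, and the reserved copies of $L$ give (iv). Apply the lemma and put the segments back. Each colour again forms a single closed tour, which now covers $H_1$ and has only the passages through other terminals left to fill. Repeating this for each terminal gives a Hamilton decomposition of $G'$.
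\end{proof}

\begin{proof}[Proof of Corollary~\ref{bipcor}]
Let $1/n_0\ll\eps\ll\alpha$. Every set $T$ spans at most $|T|^2/4+2\eps n^2$ edges, so
\[
\partial(T)\ge|T|(D-|T|/2)-4\eps n^2.
\]
Thus $\partial(T)\ge\alpha n^2/20$ whenever $D/2\le|T|\le2(D-\alpha n)$. If $D\ge(1/6+\alpha)n$, this applies to the smallest set in any partition as in Theorem~\ref{two}, which proves (ii). If $D\ge(1/4+\alpha)n$, it applies to all $T$ with $D/2\le|T|\le n/2$. Together with~\eqref{small}, this shows that $G$ is $D$-edge-connected, so (i) follows from (ii).
\end{proof}

\end{document}
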